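\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Serre}{\mathbb{S}}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\Dbc}{\mathbf{D}^{\mathrm b}_{\mathrm c}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\dgPT}{\widetilde{\mathsf{PT}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
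\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\title[The Serre functor for perverse sheaves on $\PP^n$]{The Serre functor for perverse sheaves on $\PP^n$:\\ a short proof via bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonfert and Cipriani that the $\PP$-twist at the constant perverse sheaf is inverse to the Serre functor of $\Dbc(\PP^n)$. The proof evaluates the twist on a single bimodule. We also derive their second theorem, that string objects are $\PP$-like, from one short exact sequence and a parity argument.
\end{abstract}
\maketitle

\section{Introduction}

The Serre functor $\Serre$ of a triangulated category is characterized by a natural duality $\Hom(X,Y)\cong\Hom(Y,\Serre X)^\vee$ \cite{BK}. For the derived category of a finite-dimensional algebra $A$ of finite global dimension, it is the derived tensor product with the bimodule $A^\vee$ \cite{Hap}. When the category comes from geometry, one would also like a formula in terms of geometric objects.

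Let $\Dbc(\PP^n)$ be the derived category of sheaves on complex projective space that are constructible for the Bruhat cells. The perverse sheaf $\IC_n=\underline{\kk}_{\PP^n}[n]$ has graded endomorphism algebra $H^*(\PP^n)$, so the double cone construction of Huybrechts and Thomas \cite{HT} attaches to it a functor $\PT_{\IC_n}$, its $\PP$-twist. Extending a result of Woolf for $n=1$ \cite[\S3.1]{Woo}, Bonfert and Cipriani proved the following \cite[Thm.~A]{BC}.

\begin{thmx}[Theorem~\ref{main}]\label{A}
For all $n\geq0$ there is an isomorphism $\PT_{\IC_n}\cong\Serre^{-1}$ of triangulated endofunctors of $\Dbc(\PP^n)$.
\end{thmx}

Their proof adapts a recognition criterion for Serre functors due to Mazorchuk and Stroppel \cite{MS}. It requires knowing beforehand that the twist is an equivalence, and it obtains naturality from the universal property of derived $\infty$-categories.

We argue directly. Write $\Dbc(\PP^n)\cong\Db(A)$ and let $L$ be the simple module corresponding to $\IC_n$. The composite $\PT_L\circ\Serre$ is the tensor product with the complex of bimodules obtained by twisting $A^\vee$. Two long exact sequences show that this complex is quasi-isomorphic to a single bimodule $Q$, with $\Hom(L,Q)=\Ext^1(L,Q)=0$ and an exact sequence
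\[
0\to L\to A^\vee\to Q\to L\to0 .
\]
The trace form of a zigzag algebra gives a sequence of the same shape with $A$ in place of $Q$. The two vanishing statements then force $Q\cong A$ as bimodules, which is the theorem. The argument is carried out in Section~\ref{sec:serre} and compared with earlier work in Section~\ref{sec:compare}.

The second result of \cite{BC} concerns the string objects $\mathrm M^\pm_{a,b}$, recalled in Section~\ref{sec:strings}. It too has a short proof, which is independent of Theorem~\ref{A}.

\begin{thmx}[Theorem~\ref{plike}]\label{B}
For $0\leq b\leq a\leq n$, the objects $\mathrm M^\pm_{a,b}$ are $\PP^m$-like, where $2m=a+b$ if $a-b$ is even and $2m=a-b-1$ if $a-b$ is odd.
\end{thmx}

\subsection{Notation}
As in \cite{BC}, the coefficient field $\kk$ is algebraically closed of characteristic $0$. We write $V^\vee$ for the dual of a vector space $V$. Modules are finite-dimensional left modules, and $\Db(A)$ is their bounded derived category. We write $\Hom^*(X,Y)=\bigoplus_r\Hom(X,Y[r])$ for graded morphisms in a derived category, and $\Hom_A^\bullet(X,Y)$ for the Hom complex of two complexes of modules.

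\section{Setting and preliminaries}

Everything in this section is known. In the first two subsections, $A$ is any finite-dimensional algebra of finite global dimension.

\subsection{\texorpdfstring{$\PP$-like objects and their twists}{P-like objects and their twists}}\label{sec:twist}
An object $L\in\Db(A)$ is \emph{$\PP^m$-like} if $\End^*(L)\cong\kk[t]/(t^{m+1})$ as graded algebras, with $t$ in degree $2$. Represent such an object by a bounded complex of injectives $E$, and represent $t$ by a chain map $\tilde t\colon E\to E[2]$. For a bounded complex of injectives $X$, put
\begin{align*}
C(X)&=\cone\Bigl((\Hom_A^\bullet(E,X)\otimes E)[-2]\xrightarrow{\ \tilde t^*\otimes\id-\id\otimes\tilde t\ }\Hom_A^\bullet(E,X)\otimes E\Bigr),\\
\dgPT_L(X)&=\cone\Bigl(C(X)\xrightarrow{\ \overline{\ev}\ }X\Bigr),
\end{align*}
where $\overline{\ev}=(0,\ev)$ and $\ev$ is evaluation. These formulas define a dg functor, and the induced functor $\PT_L\colon\Db(A)\to\Db(A)$ is the \emph{$\PP$-twist} at $L$. This is the construction of \cite[\S2]{HT}, in the dg enhancement by injectives that is used for Theorem~\ref{A} in \cite{BC}. Our proof applies to every choice of $E$ and $\tilde t$.

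\subsection{The Serre functor}

\begin{proposition}[{\cite[\S I.4]{Hap}, \cite[\S3]{BK}}]\label{happel}
The functor $A^\vee\otimes^{\mathbf L}_A-$ is an autoequivalence of $\Db(A)$, and it is the Serre functor.
\end{proposition}

\subsection{\texorpdfstring{Perverse sheaves on $\PP^n$}{Perverse sheaves on Pn}}
Stratify $\PP^n$ by the cells $\aff^i=\PP^i\setminus\PP^{i-1}$ for $0\leq i\leq n$, with inclusions $\jmath_i$. Let $\Perv(\PP^n)\subset\Dbc(\PP^n)$ be the category of perverse sheaves for this stratification. It has finite length, and its simple, standard and costandard objects are
\[
\IC_i=\underline{\kk}_{\PP^i}[i],\qquad \Delta_i=\jmath_{i,!}\,\underline{\kk}_{\aff^i}[i],\qquad \nabla_i=\jmath_{i,*}\,\underline{\kk}_{\aff^i}[i].
\]
Verdier duality fixes $\IC_i$ and exchanges $\Delta_i$ with $\nabla_i$. Since $\End^*(\IC_i)=H^*(\PP^i)$, the object $\IC_i$ is $\PP^i$-like. We have $\Delta_0=\IC_0$ and exact sequences
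\begin{equation}\label{std}
0\to\IC_{i}\to\Delta_{i+1}\to\IC_{i+1}\to0\qquad(0\leq i<n),
\end{equation}
which do not split because $\End^*(\Delta_{i+1})=H^*(\aff^{i+1})=\kk$. We use the following case of the general theory of varieties stratified by affine spaces.

\begin{proposition}[{\cite[\S\S3.2--3.3]{BGS}}]\label{bgs}
The category $\Perv(\PP^n)$ has enough projectives and finite global dimension, and its inclusion extends to a triangulated equivalence $\Db(\Perv(\PP^n))\cong\Dbc(\PP^n)$. The projective cover $P_i$ of $\IC_i$ is filtered by standard objects, with $\Delta_j$ occurring $[\nabla_j:\IC_i]$ times.
\end{proposition}

Thus $P_n=\Delta_n$, and for $i<n$ there is an exact sequence $0\to\Delta_{i+1}\to P_i\to\Delta_i\to0$.

\subsection{Description by a quiver}
Let $n\geq1$. Take the quiver with vertices $0,\dots,n$ and arrows $x_i\colon i\to i+1$ and $y_i\colon i+1\to i$ for $0\leq i<n$, and compose paths from right to left. The \emph{zigzag algebra} $Z$ of \cite{HK} is its path algebra modulo all paths of length three, all paths of length two that are not loops, and the elements $y_ix_i-x_{i-1}y_{i-1}$ for $0<i<n$. A basis of $Z$ consists of the idempotents $e_i$, the arrows, and one loop $c_i$ of length two at each vertex. From now on,
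\[
A=Z/\kk c_n .
\]
The next statement is classical, see \cite[Prop.~2.9]{KS}. We include a proof for completeness.

\begin{proposition}\label{quiver}
The category $\Perv(\PP^n)$ is equivalent to the category of $A$-modules, with $\IC_i$ corresponding to the simple module at the vertex $i$.
\end{proposition}

\begin{proof}
Identify perverse sheaves with modules over $B=\End(\bigoplus_iP_i)^{\mathrm{op}}$, so that $P_i=Be_i$. Then $\dim e_jBe_i=[P_i:\IC_j]$ is $2$ for $i=j<n$, is $1$ for $i=j=n$ or $|i-j|=1$, and is $0$ otherwise. Choose non-zero $x_i\in e_{i+1}Be_i$ and $y_i\in e_iBe_{i+1}$. The element $x_i$ generates the submodule $\Delta_{i+1}\subset P_i$, so $y_ix_i\neq0$ by \eqref{std}.

Suppose that $x_{i-1}y_{i-1}=0$ for some $0<i<n$. Then $\kk y_{i-1}$ is a submodule of $P_i$. The quotient has simple top, so it gives a non-zero class in $\Ext^1(\IC_i,\Delta_{i+1})$. This is impossible, because \eqref{std} places that group between
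\[
\Ext^1(\Delta_{i+1},\Delta_{i+1})=0\quad\text{and}\quad\Ext^2(\IC_{i+1},\Delta_{i+1})=H^2_c(\aff^{i+1})=0 .
\]
Hence for $0<i<n$ both $y_ix_i$ and $x_{i-1}y_{i-1}$ span the radical of $e_iBe_i$. Rescaling $y_1,\dots,y_{n-1}$ in turn makes them equal. The nilpotent element $y_ix_i$ acts by zero on the lines $e_{i+1}Be_i$ and $e_iBe_{i+1}$, and the remaining relations of $A$ hold for dimension reasons. The resulting homomorphism $A\to B$ takes a basis to a basis.
\end{proof}

\section{Computation of the Serre functor of \texorpdfstring{$\Dbc(\PP^n)$}{Dbc(Pn)}}\label{sec:serre}

In this section we show that the twist takes the bimodule $A^\vee$ to the bimodule $A$, and deduce Theorem~\ref{A}. Until the final proof we assume $n\geq1$. We identify $\Dbc(\PP^n)$ with $\Db(A)$ and write $L=\IC_n$. This is a one-dimensional module, and it is $\PP^n$-like.

\subsection{\texorpdfstring{A morphism from $A^\vee$ to $A$}{A morphism from the dual of A to A}}

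\begin{lemma}\label{theta}
There is a bimodule homomorphism $\theta\colon A^\vee\to A$ whose kernel and cokernel are isomorphic to $L$ as left modules. Moreover, $\Hom_A(L,A)=0$.
\end{lemma}

\begin{proof}
Let $\tr\colon Z\to\kk$ be $1$ on each $c_i$ and $0$ on the other basis elements. The form $\tr(zw)$ pairs $e_i$ with $c_i$ and $x_i$ with $y_i$. It is symmetric and non-degenerate, so it gives a bimodule isomorphism $Z^\vee\cong Z$. Let $\theta$ be the composite
\[
A^\vee\hookrightarrow Z^\vee\cong Z\twoheadrightarrow A .
\]
The image of $A^\vee$ in $Z$ is $c_n^\perp$, the span of all basis elements except $e_n$. Hence $\ker\theta\cong\kk c_n\cong L$ and $\coker\theta\cong Z/c_n^\perp\cong L$.

A homomorphism $L\to A$ has image in $e_nA=\kk e_n\oplus\kk x_{n-1}$, and this image is killed by $y_{n-1}$. It is therefore zero, since $y_{n-1}e_n=y_{n-1}$ and $y_{n-1}x_{n-1}=c_{n-1}$ are linearly independent.
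\end{proof}

\subsection{\texorpdfstring{The twist of $A^\vee$}{The twist of the dual of A}}
The left module $A^\vee$ is injective, so we can form $K=\dgPT_L(A^\vee)$. By functoriality, the right action of $A$ on $A^\vee$ makes $K$ a complex of bimodules, and the inclusion of $A^\vee$ into the cone $K$ respects both actions. Put $Q=H^0(K)$, and let $\eta\colon A^\vee\to Q$ be the induced bimodule homomorphism.

\begin{lemma}\label{twist}\leavevmode
\begin{enumerate}
\item We have $H^r(K)=0$ for $r\neq0$, and $\ker\eta\cong\coker\eta\cong L$ as left modules.
\item We have $\Hom_A(L,Q)=\Ext^1_A(L,Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims concern only left modules, so we work in $\Db(A)$. The cohomology of $\Hom_A^\bullet(E,A^\vee)$ is $\Hom^*(L,A^\vee)=L^\vee$. It lies in degree $0$ and is spanned by an embedding $\iota\colon L\to A^\vee$. So $\Hom_A^\bullet(E,A^\vee)\otimes E\cong L$, with $\ev$ corresponding to $\iota$. The map $\tilde t^*$ of complexes of vector spaces vanishes on cohomology for degree reasons, and is thus null-homotopic. Writing $C=C(A^\vee)$, the two cones therefore give triangles
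\[
L[-2]\xrightarrow{-t}L\xrightarrow{\ g\ }C\to L[-1],\qquad
C\xrightarrow{\ \overline{\ev}\ }A^\vee\to K\to C[1],
\qquad\text{with }\overline{\ev}\circ g=\iota .
\]

(1) By the first triangle, the only non-zero cohomology modules of $C$ are $H^0(C)\cong L$, via $g$, and $H^1(C)\cong L$. As $\iota$ is injective, the second triangle gives $H^r(K)=0$ for $r\neq0$ and an exact sequence
\[
0\to L\xrightarrow{\ \iota\ }A^\vee\xrightarrow{\ \eta\ }Q\to L\to0 .
\]

(2) Apply $\Hom^*(L,-)$ to both triangles. Multiplication by $t$ on $\kk[t]/(t^{n+1})$ has cokernel spanned by $1$ and kernel spanned by $t^n$. So $\Hom^*(L,C)$ has a basis consisting of $g$ and a class of degree $2n+1$. Since $g$ maps to the basis vector $\iota$ of $\Hom^*(L,A^\vee)$, the space $\Hom^*(L,K)=\Ext_A^*(L,Q)$ is concentrated in degree $2n\geq2$.
\end{proof}

\subsection{Identification of the Serre functor}

\begin{proposition}\label{bimodule}
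The bimodules $Q$ and $A$ are isomorphic.
\end{proposition}

\begin{proof}
Factor $\theta$ as $A^\vee\twoheadrightarrow\im\theta\hookrightarrow A$. The first map has kernel $L$ and the second has cokernel $L$, so by Lemma~\ref{twist}(2) both induce bijections on $\Hom_A(-,Q)$. Hence
\begin{equation}\label{bij}
-\circ\theta\colon\Hom_A(A,Q)\to\Hom_A(A^\vee,Q)\quad\text{is bijective.}
\end{equation}
Let $\varphi\colon A\to Q$ be the left-linear map with $\varphi\theta=\eta$. For $w\in A$, the left-linear map $z\mapsto\varphi(zw)-\varphi(z)w$ vanishes on $\im\theta$, because $\theta$ and $\eta$ are right-linear. By \eqref{bij} it is zero. Thus $\varphi$ is a bimodule homomorphism.

The kernels of $\theta$ and $\varphi\theta=\eta$ are both one-dimensional, so $\varphi$ is injective on $\im\theta$. Hence $\ker\varphi$ embeds into $\coker\theta\cong L$. As $\Hom_A(L,A)=0$, it follows that $\ker\varphi=0$. Finally, $\dim Q=\dim A^\vee=\dim A$ by Lemma~\ref{twist}(1), so $\varphi$ is bijective.
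\end{proof}

\begin{theorem}\label{main}
For all $n\geq0$ there is an isomorphism $\PT_{\IC_n}\cong\Serre^{-1}$ of triangulated endofunctors of $\Dbc(\PP^n)$.
\end{theorem}

\begin{proof}
For $n=0$ the category is $\Db(\kk)$ and $t=0$, so the twist sends $X$ to $X\oplus\cone(\id_X)$. Both functors are then isomorphic to the identity.

Let $n\geq1$, and let $X$ be a bounded complex of projective $A$-modules. By Proposition~\ref{happel}, $\Serre X$ is the bounded complex of injectives $A^\vee\otimes_AX$. Since the terms of $X$ are finitely generated projective, the canonical map
\[
\Hom_A^\bullet(E,A^\vee)\otimes_AX\to\Hom_A^\bullet(E,A^\vee\otimes_AX)
\]
is an isomorphism of complexes. With the usual sign rule it is compatible with $\tilde t^*$ and with evaluation. As $-\otimes_AX$ commutes with cones, we get an isomorphism of dg functors in $X$,
\[
\dgPT_L(A^\vee\otimes_AX)\cong K\otimes_AX .
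\]
By Lemma~\ref{twist}(1) and Proposition~\ref{bimodule}, truncation gives quasi-isomorphisms of complexes of bimodules
\[
K\longleftarrow\tau_{\leq0}K\longrightarrow Q\cong A .
\]
They remain quasi-isomorphisms after applying $-\otimes_AX$. Hence $\PT_L\circ\Serre\cong\id$ as triangulated functors. Since $\Serre$ is an equivalence, $\PT_L\cong\Serre^{-1}$.
\end{proof}

\begin{remark}
The Calabi--Yau property of $\IC_n$ is now a consequence. On the cohomology $\kk[t]/(t^{n+1})\otimes L$ of $\Hom^\bullet_A(E,E)\otimes E$, the map defining $C(E)$ acts as $t\otimes\id$. So $C(E)$ has cohomology $L$ in degrees $0$ and $2n+1$, and $H^0(\overline{\ev})$ is an isomorphism. This gives $\PT_L(L)\cong L[-2n]$, as in \cite[Lemma~2.5]{HT}, and therefore $\Serre(\IC_n)\cong\IC_n[2n]$.
\end{remark}

\subsection{Relation to earlier work}\label{sec:compare}
The closest argument is that of \cite{BC}. The idea of testing a candidate Serre functor on injectives, and of pinning it down by means of a symmetric algebra, is taken from there and from \cite{MS}. The two triangles in Lemma~\ref{twist} occur in \cite{BC} for the injective hull of $\IC_n$, where they serve to identify its twist as an object.

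The new step is to obtain naturality from Lemma~\ref{twist}(2), through the uniqueness in \eqref{bij}. This replaces the recognition criterion and its $\infty$-categorical proof. It also removes the need to verify the hypotheses of that criterion: that the twist is left $t$-exact, that it is an equivalence, and hence that $\IC_n$ is Calabi--Yau. In particular, no compatible system of morphisms between shifts of simple, standard and projective objects has to be constructed.

The individual tools have precedents. The trace on $Z$ is from \cite{HK}, and $A$ is studied as a quotient of $Z$ in \cite{PW}. Bimodule maps $A^\vee\to A$ appear as counits in the theory of gendo-symmetric algebras \cite{Mar}. The computation of $\Hom^*(L,C)$ is the one in the proof of \cite[Prop.~1.4]{HT}. The bijection \eqref{bij} is the standard property of closed objects in Gabriel's theory of localization \cite[Ch.~III]{Gab}.

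\section{\texorpdfstring{$\PP$-like objects in $\Perv(\PP^n)$}{P-like objects in Perv(Pn)}}

In this section we prove Theorem~\ref{B}. The exact sequence \eqref{ses} and the filtrations below also appear in \cite[\S4]{BC}, inside a series of inductions. Here a parity argument replaces those inductions and the computation of products. The case $n=0$ is trivial, so let $n\geq1$.

\subsection{String objects}\label{sec:strings}
Let $0\leq b\leq a\leq n$. Following \cite{BC}, put $\mathrm M^+_{a,a}=\IC_a$ and $\mathrm M^+_{a,a-1}=\Delta_a$, and for $a\geq b+2$ define $\mathrm M^+_{a,b}$ by a non-split extension
\[
0\to\Delta_a\to\mathrm M^+_{a,b}\to\mathrm M^+_{a-2,b}\to0 .
\]
The object $\mathrm M^-_{a,b}$ is the Verdier dual of $\mathrm M^+_{a,b}$.

As $A$-modules, $\Delta_i=(i\to i-1)$ and $\nabla_i=(i\leftarrow i-1)$ for $i\geq1$. In such a picture each listed vertex carries $\kk$, each drawn arrow is the identity, and everything else is zero. By induction, $M=\mathrm M^+_{a,b}$ is the module
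\[
a\to a-1\leftarrow a-2\to a-3\leftarrow\cdots\ b .
\]
Indeed, an extension as above is determined by the scalar on the arrow from $a-2$ to $a-1$. If the extension does not split, this scalar is non-zero and can be normalized to $1$. Deleting the vertex $a$ gives a submodule $N$ and an exact sequence
\begin{equation}\label{ses}
0\to N\to M\xrightarrow{\ p\ }\IC_a\to0 .
\end{equation}
Group the vertices of $M$, and those of $N$, into consecutive pairs starting from the left. With congruences taken modulo $2$, this shows:
\begin{itemize}
\item $M$ is an iterated extension of the $\Delta_i$ with $b<i\leq a$ and $i\equiv a$, together with $\IC_b$ if $b\equiv a$;
\item $N$ is an iterated extension of the $\nabla_j$ with $b<j<a$ and $j\not\equiv a$, together with $\IC_b$ if $b\not\equiv a$.
\end{itemize}
Each of these factors occurs once.

\subsection{Endomorphisms of string objects}

\begin{theorem}\label{plike}
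The objects $\mathrm M^\pm_{a,b}$ are $\PP^m$-like, where $2m=a+b$ if $a-b$ is even and $2m=a-b-1$ if $a-b$ is odd.
\end{theorem}

\begin{proof}
The two objects are Verdier dual, so we only treat $M$. Adjunction gives $\Hom^*(\Delta_i,\nabla_j)=0$ for $i\neq j$, and $\Hom^*(\Delta_i,\IC_b)=\Hom^*(\IC_b,\nabla_i)=0$ for $i>b$. Since $\IC_b$ occurs in only one of the two filtrations, $\Hom^*(M,N)=0$. By \eqref{ses},
\begin{equation}\label{push}
p\circ-\colon\End^*(M)\to\Hom^*(M,\IC_a)\quad\text{is bijective.}
\end{equation}

For $X$ supported on $\PP^a$, Poincar\'e--Verdier duality reads
\[
\Hom(X,\IC_a[r])\cong H^{a-r}(\PP^a,X)^\vee .
\]
The hypercohomology of $\Delta_i$ is $\kk$ in degree $i$, that of $\nabla_j$ is $\kk$ in degree $-j$, and that of $\IC_b$ is $\kk$ in each of the degrees $-b,-b+2,\dots,b$. For the factors of $M$ all these degrees are congruent to $a$, so the connecting maps vanish. It follows that $\Hom^*(M,\IC_a)$ is $\kk$ in each of the degrees $0,2,\dots,2m$ and zero in all others. For the factors of $N$ none of the degrees is congruent to $a$, so $\Hom^*(N,\IC_a)$ lies in odd degrees. The restriction $\Hom^*(M,\IC_a)\to\Hom^*(N,\IC_a)$ is therefore zero, and by \eqref{ses},
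\[
-\circ p\colon\End^*(\IC_a)=\kk[t]/(t^{a+1})\to\Hom^*(M,\IC_a)\quad\text{is surjective.}
\]
Thus $p,tp,\dots,t^mp$ is a basis of $\Hom^*(M,\IC_a)$.

By \eqref{push} there is $u\in\End^2(M)$ with $pu=tp$, and then $pu^r=t^rp$ for all $r\geq 0$. Using \eqref{push} again, $1,u,\dots,u^m$ is a basis of $\End^*(M)$ and $u^{m+1}=0$.
\end{proof}

\end{document}
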